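\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Smoothing by the Bergman projection]{A short proof of the Herbig--McNeal smoothing theorem for the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbig and McNeal proved that, if the $\dbar$-Neumann operator is compact, then $k$ derivatives of $f$ along one tangential vector field suffice to put the Bergman projection of $f$ in the Sobolev space $H^k$. We obtain their theorem from the classical Sobolev estimate for the projection by writing down a function in $H^k$ with the same projection as $f$. The construction uses Taylor's formula, the mean value property and Plancherel's theorem, and it handles every $k$ in a single step.
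\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Herbig and McNeal \cite{HM} on partial smoothing by the Bergman projection.

Let $\Omega=\{r<0\}$ be a bounded domain in $\C^n$, where $r\in C^\infty(\C^n)$ is real and $\nabla r\neq0$ on $\{r=0\}=b\Omega$. The Bergman projection $B$ projects $L^2(\Omega)$ orthogonally onto its subspace $A^2(\Omega)$ of holomorphic functions. Write $\|.\|$ and $\|.\|_k$ for the norms of $L^2(\Omega)$ and of the Sobolev space $H^k(\Omega)$. The classical regularity theorem for $B$ states that, if $\Omega$ is pseudoconvex and its $\dbar$-Neumann operator $N$ on $(0,1)$-forms is compact, then for each $k\in\mathbb{N}$
\begin{equation}\label{E:Kohn}
  \|Bg\|_k\leq C_k\|g\|_k\qquad\forall\; g\in H^k(\Omega).
\end{equation}
This rests on work of Kohn and Nirenberg \cite{KN} and is proved in \cite[\S2]{Kohn}; see also \cite{BS} and \cite[Chapters 4 and 5]{StraubeBook}. Herbig and McNeal discovered that only the derivatives along
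\begin{equation}\label{E:X}
  X=\sum_{m=1}^n\Bigl(r_{\bar z_m}\frac{\partial}{\partial z_m}-r_{z_m}\frac{\partial}{\partial\bar z_m}\Bigr)
\end{equation}
are needed on the right hand side.

\begin{theorem}[{\cite[Theorem 1.3]{HM}}]\label{T:main}
Suppose that $\Omega$ is pseudoconvex and $N$ is compact, and let $k\in\mathbb{N}$. If $f$ and the distributions $Xf,\dots,X^kf$ lie in $L^2(\Omega)$, then $Bf\in H^k(\Omega)$ and
\[
  \|Bf\|_k\leq C_k\sum_{\ell=0}^k\|X^\ell f\|,
\]
where $C_k$ does not depend on $f$.
\end{theorem}

We know of two earlier proofs, and both take the classical regularity theorem as given. In \cite{HM} it supplies smoothness up to the boundary for an a priori estimate. That estimate is proved by induction on $k$, by commuting powers of $X$ through the $\dbar$-Neumann problem. Herbig, McNeal and Straube \cite{HMS} then showed that \eqref{E:Kohn} alone implies the conclusion; theirs is the closest work to ours. They bound $\|Bf\|_k$ by duality, and write a holomorphic function $h$ near $b\Omega$ as $\sum_{\ell\leq k}X^\ell\mathcal H_\ell$, with $\|\mathcal H_\ell\|$ controlled by the $H^{-k}$ norm of $h$. To do so for higher $k$ they develop an algebra of iterated anti-differentiation operators, estimated in weighted spaces by Hardy's inequality. Both proofs end with a density argument. For harmonic and weighted analogs of the theorem, see \cite{Herbig, CDM}.

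We also quote \eqref{E:Kohn}, and it is the only result beyond elementary analysis that we use. Since \eqref{E:Kohn} requires derivatives in all directions, it does not apply to $f$. The gap is closed by the following statement, in which $\Omega$ need not be pseudoconvex.

\begin{proposition}\label{P:main}
Let $k\geq1$. If $f,Xf,\dots,X^kf\in L^2(\Omega)$, then there is a $g\in H^k(\Omega)$ such that
\[
  Bg=Bf\qquad\text{and}\qquad\|g\|_k\leq C_k\sum_{\ell=0}^k\|X^\ell f\|,
\]
where $C_k$ does not depend on $f$.
\end{proposition}

The idea can be seen on the unit ball, with $r=|z|^2-1$. For holomorphic $h$, the dilates $h(e^{-s}z)$ are annihilated by $\partial_s+X$, so they play the role of $e^{-sX}h$. As $X$ is symmetric, the inner product $(e^{-sX}h,e^{sX}f)$ is formally independent of $s$, and for $s>0$ it involves $h$ only on a compact subset of the ball.

On a general domain we replace both exponentials by Taylor polynomials. The first step is to apply the Taylor polynomial of $e^{-sX}$ to the \emph{coordinate functions} and to compose $h$ with the resulting map, which moves $\overline\Omega$ into $\Omega$. The second step is to differentiate the inner product in $s$. The sums telescope and leave a factor $s^{k-1}$, which is worth $k$ derivatives after integration in $s$. Because $\partial_s$ and $X$ act on different variables, no commutators arise. There is also no induction on $k$, no duality theorem, no weighted estimate and no approximation of $f$.

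The ingredients have precedents. Leaving $B$ untouched and studying the pairing of $f$ with holomorphic functions is the strategy of \cite{HMS}. Exchanging a function for a better one with the same projection goes back to Bell \cite{Bell}; see also \cite{Straube86}. Taylor polynomials in imaginary time are the usual device for almost analytic extension, and the second step is modeled on the construction of boundary values in \cite[Theorem 3.1.11]{Hormander}. Lemma \ref{L:gain} is a version of the standard symbol estimate for operators of Bogovski\u{\i} type, as in \cite[\S3]{CM}. Our contribution is to combine these through the map \eqref{E:F}, which yields the identity \eqref{E:identity}.

Section \ref{S:prelim} contains notation and the estimate for averaging operators. The first step is carried out in Section \ref{S:bad}, and the second in Section \ref{S:proof}. Section \ref{S:remarks}, which is not needed for Theorem \ref{T:main}, extends the argument to other domains and vector fields.

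\section{Preliminaries}\label{S:prelim}

From now on the integer $k\geq1$ is fixed. We write $(u,v)=\int_\Omega u\bar v$ and extend elements of $L^2(\Omega)$ by zero to $\C^n$. Constants implied by $\lesssim$ depend only on $r$, $k$ and the kernels introduced below.

An \emph{averaging family} is a family of operators of the form
\[
  M_su(z)=\int_{\C^n}a(s,z,w)\,u(z+sw)\,dw,\qquad 0\leq s\leq1,
\]
with kernel $a\in C_c^\infty(\R\times\C^n\times\C^n)$; here $dw$ is Lebesgue measure. By Minkowski's inequality and the continuity of translation, the $M_s$ are uniformly bounded on $L^2(\C^n)$, and $s\mapsto M_su$ is continuous in $L^2(\C^n)$ for each $u$.

\begin{lemma}\label{L:gain}
Let $M_s$ be an averaging family. For each $v\in L^2(\Omega)$ there is a $g\in H^k(\Omega)$ such that $\|g\|_k\lesssim\|v\|$ and
\[
  \int_0^1s^{k-1}(M_su,v)\,ds=(u,g)\qquad\forall\;u\in L^2(\Omega).
\]
\end{lemma}

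\begin{proof}
Use the Fourier transform with kernel $e^{-2\pi ix\cdot\xi}$ on $\C^n=\R^{2n}$, and let $\hat a$ be the transform of $a$ in $(z,w)$. Fourier inversion gives
\[
  \widehat{M_su}(\eta)=\int\hat a(s,\eta-\xi,-s\xi)\,\hat u(\xi)\,d\xi.
\]
Accordingly, define $g$ on $\C^n$ by
\[
  \hat g(\xi)=\int_0^1\!\!\int s^{k-1}\,\overline{\hat a(s,\eta-\xi,-s\xi)}\,\hat v(\eta)\,d\eta\,ds.
\]
Since $a$ is smooth and compactly supported,
\[
  |\hat a(s,\eta-\xi,-s\xi)|\lesssim(1+|\eta-\xi|)^{-2n-1}(1+s|\xi|)^{-k-1}.
\]
Moreover, $\int_0^1s^{k-1}(1+s|\xi|)^{-k-1}\,ds=\frac1k(1+|\xi|)^{-k}$. Hence
\[
  (1+|\xi|)^k|\hat g(\xi)|\lesssim\int(1+|\eta-\xi|)^{-2n-1}|\hat v(\eta)|\,d\eta.
\]
The right hand side is the convolution of $|\hat v|$ with an integrable function, so $\|g\|_{H^k(\C^n)}\lesssim\|v\|$. The asserted identity follows from the theorems of Plancherel and Fubini, the latter being justified by the same bounds.
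\end{proof}

\section{The bad direction in imaginary time}\label{S:bad}

It is immediate from \eqref{E:X} that $iX$ is real and divergence free, and that $Xr$ vanishes identically.

\begin{lemma}\label{L:symmetric}
If $u\in C^\infty(\overline\Omega)$ and $v,Xv\in L^2(\Omega)$, then $(Xu,v)=(u,Xv)$.
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(\Omega)$ this is the definition of the distribution $Xv$. In general, apply that case to $\theta(r/\delta)u$, where $\theta\in C^\infty(\R)$ equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Since $X(\theta(r/\delta)u)=\theta(r/\delta)Xu$, the claim follows as $\delta\to0^+$.
\end{proof}

Let $X$ act componentwise on $z=(z_1,\dots,z_n)$, and define $F_s:\C^n\to\C^n$ by
\begin{equation}\label{E:F}
  F_s(z)=\sum_{\ell=0}^k\frac{(-s)^\ell}{\ell!}X^\ell z.
\end{equation}
When $\partial_s+X$ is applied, the sum telescopes:
\begin{equation}\label{E:telescope}
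  (\partial_s+X)F_s(z)=\frac{(-s)^k}{k!}X^{k+1}z.
\end{equation}

\begin{lemma}\label{L:inward}
There are $c,\epsilon\in(0,1)$ such that $F_s(z)+sw\in\Omega$ whenever $z\in\overline\Omega$, $|w|\leq c$ and $0<s<\epsilon$.
\end{lemma}

\begin{proof}
Put $\nu=Xz=(r_{\bar z_1},\dots,r_{\bar z_n})$, and choose $c\in(0,1)$ so that $|\nu|>2c$ on an open neighborhood $U$ of $b\Omega$. As $F_s(z)=z-s\nu+O(s^2)$, Taylor's formula gives
\[
  r(F_s(z)+sw)\leq r(z)-2s|\nu|\,(|\nu|-c)+Cs^2
\]
for $z\in\overline\Omega$, $|w|\leq c$ and $0<s<1$. On $\overline\Omega\cap U$ the right hand side is at most $-4c^2s+Cs^2$. On the compact set $\overline\Omega\setminus U$ it equals $r(z)+O(s)$, and $r$ has a negative maximum there. In both cases it is negative for small $s$, uniformly in $z$ and $w$.
\end{proof}

The next lemma provides the substitute for the dilates $h(e^{-s}z)$.

\begin{lemma}\label{L:hs}
There are averaging families $M_s$ and $\widetilde M_s$ such that, for every $h\in A^2(\Omega)$, the functions $h_s=M_sh$ satisfy
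\begin{itemize}
\item[(i)] $h_0=h$ and $h_1=0$ on $\Omega$,
\item[(ii)] $h_s(z)$ is smooth on $(0,1]\times\overline\Omega$, and there $(\partial_s+X)h_s=s^{k-1}\widetilde M_sh$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F_s(z)=z+sp$, where $p=p(s,z)$ is smooth on $\R\times\C^n$. Choose a radial $\psi\in C_c^\infty(\{|w|<c\})$ with integral $1$, and a $\chi\in C_c^\infty((-\epsilon,\epsilon))$ equal to $1$ near $0$. For $z\in\overline\Omega$ and $0<s<\epsilon$, Lemma \ref{L:inward} and the mean value property give
\begin{align}
  h(F_s(z))&=\int\psi(w-p)\,h(z+sw)\,dw,\label{E:mean}\\
  s\,h_{z_m}(F_s(z))&=-\int\psi_{w_m}(w-p)\,h(z+sw)\,dw.\label{E:mean2}
\end{align}
The second formula is the first one for $h_{z_m}$, integrated by parts in $w$.

Let $M_s$ have the kernel $\chi(s)\psi(w-p)$. Here and below, the kernel is tacitly multiplied by a cutoff function of $z$ that equals $1$ near $\overline\Omega$. Then (i) is clear. By \eqref{E:mean} we have $h_s=\chi(s)\,h\circ F_s$ on $\overline\Omega$ for $0<s<\epsilon$, so $h_s(z)$ is smooth on $(0,1]\times\overline\Omega$. Because $h$ is holomorphic, the chain rule and \eqref{E:telescope} yield
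\[
  (\partial_s+X)h_s=\chi'(s)\,h\circ F_s+\chi(s)\frac{(-s)^k}{k!}\sum_{m=1}^n(X^{k+1}z_m)\,h_{z_m}\circ F_s.
\]
By \eqref{E:mean} and \eqref{E:mean2} this equals $s^{k-1}\widetilde M_sh$, where $\widetilde M_s$ has the kernel
\[
  s^{1-k}\chi'(s)\,\psi(w-p)-\frac{(-1)^k}{k!}\chi(s)\sum_{m=1}^n(X^{k+1}z_m)\,\psi_{w_m}(w-p).
\]
This kernel is smooth, since $\chi'$ vanishes near $0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Set
\[
  f_s=\sum_{\ell=0}^{k-1}\frac{s^\ell}{\ell!}X^\ell f,
  \qquad\text{so that}\qquad
  (\partial_s-X)f_s=-\frac{s^{k-1}}{(k-1)!}X^kf.
\]
Both $f_s$ and $Xf_s$ lie in $L^2(\Omega)$. Let $h\in A^2(\Omega)$, and take $h_s$ from Lemma \ref{L:hs}. The function $s\mapsto(h_s,f_s)$ is continuous on $[0,1]$, equals $(h,f)$ at $s=0$, and vanishes at $s=1$. For $s>0$, Lemmas \ref{L:symmetric} and \ref{L:hs} give
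\begin{align*}
  \frac{d}{ds}(h_s,f_s)&=\bigl((\partial_s+X)h_s,f_s\bigr)+\bigl(h_s,(\partial_s-X)f_s\bigr)\\
  &=s^{k-1}(\widetilde M_sh,f_s)-\frac{s^{k-1}}{(k-1)!}(M_sh,X^kf).
\end{align*}
Integrating over $(0,1)$, we obtain
\begin{equation}\label{E:identity}
  (h,f)=\sum_{\ell=0}^k\int_0^1s^{k-1}\bigl(M_s^{(\ell)}h,X^\ell f\bigr)\,ds,
\end{equation}
where $M_s^{(\ell)}=-\frac{s^\ell}{\ell!}\widetilde M_s$ for $\ell<k$ and $M_s^{(k)}=\frac1{(k-1)!}M_s$. These are averaging families that depend on neither $f$ nor $h$. By Lemma \ref{L:gain}, the $\ell$th term of \eqref{E:identity} equals $(h,g_\ell)$, where $g_\ell\in H^k(\Omega)$ is independent of $h$ and $\|g_\ell\|_k\lesssim\|X^\ell f\|$. Thus $g=g_0+\dots+g_k$ satisfies the required estimate, and $(h,f)=(h,g)$ for all $h\in A^2(\Omega)$. That is, $Bf=Bg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $g$ from Proposition \ref{P:main}. By \eqref{E:Kohn}, $Bf=Bg$ belongs to $H^k(\Omega)$, and
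\[
  \|Bf\|_k=\|Bg\|_k\lesssim\|g\|_k\lesssim\sum_{\ell=0}^k\|X^\ell f\|.\qedhere
\]
\end{proof}

\section{Remarks}\label{S:remarks}

\subsection*{Other domains}
Pseudoconvexity and the compactness of $N$ entered only through \eqref{E:Kohn}. If $\Omega$ is any smoothly bounded domain for which $B:H^k(\Omega)\to H^j(\Omega)$ is bounded, then Proposition \ref{P:main} gives $\|Bf\|_j\leq C\sum_{\ell\leq k}\|X^\ell f\|$.

\subsection*{Other vector fields}
Let $Y=\sum_m(\alpha_m\partial_{z_m}+\beta_m\partial_{\bar z_m})$ have smooth complex coefficients. Assume that $Y$ is tangential and complex transversal, which means that $Yr=0$ and $\mu:=\sum_m\beta_mr_{\bar z_m}\neq0$ on $b\Omega$. Then Proposition \ref{P:main} holds with $Y$ in place of $X$.

To see this, put $Z=\mu\overline Y$. Its formal adjoint is $Z^*=-\bar\mu Y+b$ for a smooth function $b$, so $(Z^*)^\ell f$ is a combination of $f,Yf,\dots,Y^\ell f$ with smooth coefficients. Define $F_s$ using $Z$, and $f_s$ using $Z^*$. Since $\sum_mr_{z_m}Zz_m=|\mu|^2$, the inequality in the proof of Lemma \ref{L:inward} becomes
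\[
  r(F_s(z)+sw)\leq r(z)-2s\bigl(|\mu|^2-c|\nu|\bigr)+Cs^2,
\]
and the lemma follows as before for small $c$. Lemma \ref{L:symmetric} becomes $(Zu,v)=(u,Z^*v)$. Its proof acquires the term $\delta^{-1}\theta'(r/\delta)(Zr)u$, which tends to $0$ boundedly because $|Zr|\leq C|r|$ on $\Omega$. The rest of the argument is unchanged. Together with the preceding remark, this also proves \cite[Theorem 1.1]{HMS} in its full generality.

\begin{thebibliography}{99}

\bibitem{Bell}
S.~R. Bell, \emph{Biholomorphic mappings and the $\dbar$-problem}, Ann. of Math. (2) \textbf{114} (1981), 103--113.

\bibitem{BS}
H.~P. Boas and E.~J. Straube, \emph{Equivalence of regularity for the Bergman projection and the $\dbar$-Neumann operator}, Manuscripta Math. \textbf{67} (1990), 25--33.

\bibitem{CDM}
P.~Charpentier, Y.~Dupain and M.~Mounkaila, \emph{On estimates for weighted Bergman projections}, arXiv:1403.3412.

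\bibitem{CM}
M.~Costabel and A.~McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297--320.

\bibitem{Herbig}
A.-K. Herbig, \emph{A note on a smoothing property of the harmonic Bergman projection}, arXiv:1204.2200.

\bibitem{HM}
A.-K. Herbig and J.~D. McNeal, \emph{A smoothing property of the Bergman projection}, arXiv:1010.5462, version of October 2010.

\bibitem{HMS}
A.-K. Herbig, J.~D. McNeal and E.~J. Straube, \emph{Duality of holomorphic function spaces and smoothing properties of the Bergman projection}, Trans. Amer. Math. Soc. \textbf{366} (2014), 647--665.

\bibitem{Hormander}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Kohn}
J.~J. Kohn, \emph{A survey of the $\dbar$-Neumann problem}, Complex Analysis of Several Variables, Proc. Sympos. Pure Math. \textbf{41}, Amer. Math. Soc., Providence, RI, 1984, 137--145.

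\bibitem{KN}
J.~J. Kohn and L.~Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

\bibitem{Straube86}
E.~J. Straube, \emph{Orthogonal projections onto subspaces of the harmonic Bergman space}, Pacific J. Math. \textbf{123} (1986), 465--476.

\bibitem{StraubeBook}
E.~J. Straube, \emph{Lectures on the $L^2$-Sobolev Theory of the $\dbar$-Neumann Problem}, ESI Lectures in Mathematics and Physics, European Mathematical Society, Z\"urich, 2010.

\end{thebibliography}

\end{document}
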